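# The sharp existence threshold for the $G_2$-anomaly flow and the Laplacian coflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karigiannis, Picard and Suan proved short-time existence and uniqueness for the modified $G_2$-anomaly flow when its parameter satisfies $C<1$. We settle all remaining values of $C$. Short-time existence holds for all smooth initial data if and only if $C\le 1$. For $C>1$, generic smooth data admit no solution, even locally in space and in either direction of time, although solutions exist for a dense set of data. Uniqueness holds for every $C$. The same results hold for the modified Laplacian coflows and the generic heterotic $G_2$ flows. In particular, short-time existence fails for the $G_2$-anomaly flow ($C=4/3$) and for the Laplacian coflow ($C=2$, with either sign).

## 1. Introduction

Let $M$ be an oriented 7-manifold without boundary. A positive 4-form $\psi$ determines a metric $g$ and a $G_2$-structure $\varphi=\star\psi$ with torsion tensor $T$. We study three families of flows, each depending on $C\in\mathbb R$.

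The *modified Laplacian coflow* is
$$\partial_t\psi=dd^*\psi+d\big(((C-2)\operatorname{tr}T+c_0)\varphi\big),\qquad d\psi=0, \tag{L}$$
where $c_0$ is a constant. The case $C=2$, $c_0=0$ is the Laplacian coflow, introduced with the opposite sign by Karigiannis–McKay–Tsui [KMT]. The case $C=0$ is Grigorian's flow [G1].

The other two families evolve a positive 4-form $\check\psi$ and a function $f$ with $d(e^{-2f}\check\psi)=0$ by
$$\partial_t(e^{-2f}\check\psi)=d\big(e^{2f}d^*_{\check g}(e^{-2f}\check\psi)\big)+(C-2)\,d\big((\operatorname{tr}\check T)\check\varphi\big). \tag{1.1}$$
In the *modified $G_2$-anomaly flow* [KPS], equation (1.1) is coupled to
$$e^{4f}=e^{4f_0}\,\mathrm{vol}_{\check g(t)}/\mathrm{vol}_{\check g(0)}. \tag{A}$$
The case $C=4/3$ is the $G_2$-anomaly flow of Ashmore–Minasian–Proto [AMP] at $\alpha'=0$. In the *generic heterotic $G_2$ flow* [GMPS], equation (1.1) is instead coupled to
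$$\partial_t\phi=e^{4\phi}\big(\Delta_{\check g}\phi-\gamma|d\phi|_{\check g}^2+\tfrac14|\check\tau_3|_{\check g}^2-\sigma\check\tau_0^2\big),\qquad \phi=f/2, \tag{H}$$
with $\gamma,\sigma\in\mathbb R$. The parameter called $C$ in [GMPS] is our $C-\frac43$.

### Previous results

On compact manifolds, short-time existence and uniqueness are known for $C<1$. This is due to Grigorian [G1, G2] for (L), to Karigiannis–Picard–Suan [KPS] for (A), and to Garcia-Fernandez–Moreno–Payne–Streets [GMPS] for (H). Li–Li–Miao [LLM] proved backward uniqueness and an extension criterion for (H) at $C=0$.

For $C\ge1$, special solutions are known, such as homogeneous ones and lifts of flows in complex geometry [PS, KPS]. Grigorian [G1] showed that the symbol of the Laplacian coflow is indefinite, so parabolic theory does not apply. Whether solutions nevertheless exist has remained open. The problem is stated for the $G_2$-anomaly flow in [KPS]. For the Laplacian coflow it is recorded as open as recently as November 2026 [DP, §4.5].

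### The new result

For (A) and (H), fix a smooth function $f_0$ and describe the initial datum by the closed form $\psi_0=e^{-2f_0}\check\psi_0$. For all three flows, let $\mathcal D$ be the space of smooth closed positive 4-forms in a fixed de Rham class, with the topology of $C^\infty$ convergence on compact sets. It is a $G_\delta$ subset of a closed affine subspace of a Fréchet space, hence a Baire space.

**Theorem.** *Consider any one of the flows* (L), (A), (H).

**(a)** *If $M$ is compact and $C\le1$, then every $\psi_0\in\mathcal D$ is the initial value of a smooth solution on $M\times[0,\varepsilon]$ for some $\varepsilon>0$.*

**(b)** *If $C>1$ and $M$ is arbitrary, there is a dense $G_\delta$ set $\mathcal G\subset\mathcal D$ with the following property. If $\psi_0\in\mathcal G$, $O\subset M$ is open and nonempty, and $\varepsilon>0$, then there is no solution of class $C^8$ on $O\times[0,\varepsilon)$, and none on $O\times(-\varepsilon,0]$, with value $\psi_0|_O$ at $t=0$.*

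**(c)** *If $M$ is compact and $C>1$, the initial values of smooth short-time solutions are dense in $\mathcal D$.*

**(d)** *If $M$ is compact and $C$ is arbitrary, two smooth solutions on $M\times[0,\varepsilon]$ with the same initial value coincide.*

Parts (b) and (c), part (a) for $C=1$, and part (d) for $C\ge1$ are new.

Every compact spin 7-manifold carries coclosed $G_2$-structures [CN]. So on every such manifold, **the three flows have short-time existence for all smooth data exactly when $C\le1$**. Existence therefore fails for the $G_2$-anomaly flow and for both signs of the Laplacian coflow. It fails even for arbitrarily small exact perturbations of a torsion-free structure. It also fails throughout the range $C>10/7$ in which [KPS] show that fixed points are torsion-free.

The proof of (b) combines the logarithmic convexity method of Agmon–Nirenberg [AN] with a Baire category argument, as in Lewy's nonsolvability theorem [Le]. It is in the spirit of nonlinear Lax–Mizohata theorems for first-order systems [Mé]. The geometric input is that, on closed forms, the gauge-fixed symbol agrees with a *symmetric* symbol, which is invertible for $C\ne1$. At $C=1$ the scalar torsion obeys a transport equation, and we close the energy estimates without any dissipation for it.

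Throughout, $K$ and $c$ denote positive constants that may change from line to line.

## 2. A common form of the flows

We use the conventions of [K, KPS], with $\Delta=g^{ij}\nabla_i\nabla_j$ and with the inner product on forms for which $|\varphi|^2=7$. Put
$$u=\operatorname{tr}T=\tfrac74\tau_0=\tfrac14\langle d\varphi,\psi\rangle .$$
We use the following standard formulas; see [K] and [G3, §§2–4].

Write a variation of $\psi$ as $\chi=S\diamond\psi-X^\flat\wedge\varphi$, where $S$ is symmetric and $\diamond$ is the action of endomorphisms on forms. Let $J=\frac34\pi_1+\pi_7-\pi_{27}$ on $\Lambda^4$. Then
$$\dot\varphi=\star J\chi,\quad \dot g=2S,\quad \dot{\mathrm{vol}}=\tfrac14\chi\wedge\varphi,\quad \dot T=\nabla X-\operatorname{curl}S+TS-T(X\lrcorner\varphi), \tag{2.1}$$
and $\operatorname{curl}S$ is traceless. If $d\psi=0$, then $T$ is symmetric, $\pi_7d\varphi=0$, and
$$\operatorname{div}T=du,\qquad \nabla_iT_{jk}-\nabla_jT_{ik}=(\mathrm{Rm}*\varphi+T*T*\varphi)_{ijk}, \tag{2.2}$$
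$$dd^*\psi=d\star d\varphi=(-\mathrm{Ric}+T*T)\diamond\psi+du\wedge\varphi . \tag{2.3}$$
In (2.3), $T*T$ is a symmetric tensor quadratic in $T$.

Consider pairs $U=(\psi,\rho)$, with $\psi$ closed and positive and $\rho$ a positive function, satisfying
$$\partial_t\psi=d(\rho\beta)+\kappa\,d(\nabla\rho\lrcorner\psi),\qquad \partial_t\rho=\rho\Delta\rho+q, \tag{2.4}$$
where
$$\beta=\star d\varphi+((C-2)u+c_0)\varphi,\qquad q=b_1|\nabla\rho|^2+\rho^2(b_2|d\varphi|^2+b_3u^2).$$
We prove the Theorem for (2.4), with arbitrary real constants $c_0,\kappa,b_1,b_2,b_3$ and an arbitrary fixed smooth $\rho(0)=\rho_0>0$. This covers all three flows, as we now check.

For (L), take $\kappa=b_i=0$ and $\rho\equiv1$. Conversely, on compact $M$ the maximum principle shows that $\rho_0=1$ forces $\rho\equiv1$.

For (1.1), put $\psi=e^{-2f}\check\psi$ and $\rho=e^f$. Then $\check g=\rho g$, $\check\varphi=\rho^{3/2}\varphi$ and $\operatorname{tr}\check T=\rho^{-1/2}u$. Since $\star(d\rho\wedge\varphi)=-\nabla\rho\lrcorner\psi$,
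$$e^{2f}d^*_{\check g}(e^{-2f}\check\psi)=\rho^{3/2}\star d(\rho^{-1/2}\varphi)=\rho\star d\varphi+\tfrac12\nabla\rho\lrcorner\psi .$$
So (1.1) is the first equation of (2.4) with $\kappa=\frac12$ and $c_0=0$.

Since $\beta\wedge\varphi=0$, we have $d(\rho\beta)\wedge\varphi=\rho\beta\wedge d\varphi$. Hence (1.1) and (2.1) give
$$\partial_t\log\mathrm{vol}_g=\tfrac12\Delta\rho+\tfrac14\rho\big(|d\varphi|^2+4(C-2)u^2\big).$$
Condition (A) says that $\rho^{-1/2}\mathrm{vol}_g$ is independent of $t$. It is therefore equivalent to the second equation of (2.4) with $(b_1,b_2,b_3)=(0,\frac12,2(C-2))$.

For (H), use $\Delta_{\check g}f=\rho^{-1}(\Delta f+\frac52|\nabla f|^2)$ and $|\check\tau_3|^2_{\check g}=\rho^{-1}(|d\varphi|^2-\frac{16}7u^2)$. This gives the second equation of (2.4) with $(b_1,b_2,b_3)=(\frac{3-\gamma}2,\frac12,-\frac87-\frac{32}{49}\sigma)$.

To treat both directions of time, let $s=\pm1$, and write $(2.4)_s$ for (2.4) with both right-hand sides multiplied by $s$.

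## 3. Gauge fixing and the symbol

Fix a background metric $\bar g$. Let $W^k=g^{ij}(\Gamma_{ij}^k-\bar\Gamma_{ij}^k)$ be DeTurck's vector field. Given a solution $U$ of $(2.4)_s$, suppose that diffeomorphisms $y_t$ solve
$$\partial_ty=\rho\,\Delta_{g,\bar g}y+s\kappa\,dy(\nabla\rho),\qquad y_0=\mathrm{id}, \tag{3.1}$$
where $\Delta_{g,\bar g}$ is the tension field. In terms of $(y_t^{-1})^*U$, equation (3.1) reads
$$\partial_ty=(-\rho W+s\kappa\nabla\rho)\circ y. \tag{3.2}$$
Hence $(y_t^{-1})^*U$ solves the gauge-fixed system
$$\begin{aligned}\partial_t\psi&=s\,d(\rho\beta)+d(\rho W\lrcorner\psi),\\ \partial_t\rho&=s(\rho\Delta\rho+q-\kappa|\nabla\rho|^2)+\rho\,d\rho(W).\end{aligned} \tag{3.3}$$
We abbreviate this as $\partial_tU=F_s(U)$. Conversely, on compact $M$, a solution of (3.3) with $d\psi=0$ gives a solution of $(2.4)_s$: solve the ODE (3.2) and pull back.

The operator $F_s$ is quasilinear, and its second-order coefficients do not involve derivatives of $U$. We form symbols by replacing $\partial_j$ with $\xi_j$. The symbol of $F_s$ is block diagonal. Its $\rho$-block is $s\rho|\xi|^2$, and we call its $\psi$-block $\Phi_s(\xi)$.

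For $\xi\ne0$, let $P$ be the orthogonal projection of $\Lambda^4$ onto $\mathcal Z=\xi\wedge\Lambda^3$. Let $P^\perp=I-P$, and let $\Pi$ be the orthogonal projection onto $\mathbb R\,\xi\wedge\varphi$. Both
$$|\xi|^2P=\xi\wedge\iota_\xi\qquad\text{and}\qquad|\xi|^2\Pi=\tfrac14\langle\,\cdot\,,\xi\wedge\varphi\rangle\,\xi\wedge\varphi$$
are quadratic polynomials in $\xi$.

**Lemma 3.1.** *The symbol $\Phi_s(\xi)$ takes values in $\mathcal Z$. There is an orthogonal decomposition $\mathcal Z=\mathcal Z_1\oplus\mathcal Z_7\oplus\mathcal Z_{12}$, with $\mathcal Z_1=\mathbb R\,\xi\wedge\varphi$, on whose summands $\Phi_s(\xi)$ acts as $\rho|\xi|^2$ times*
$$s(1-C),\qquad 1,\qquad s,$$
*respectively. On $\mathcal Z$, it agrees with the quadratic symbol $\Sigma_s(\xi)$ defined by*
$$\Sigma_+=\rho|\xi|^2(I-C\Pi),\qquad \Sigma_-=\rho|\xi|^2\big(3I-2P+2(PJ+JP-J)+(C-4)\Pi\big).$$
*The endomorphisms $\Sigma_\pm(\xi)$ of $\Lambda^4$ are symmetric, and are invertible if $C\neq1$.*

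*Proof.* Take $|\xi|=1$. For a variation $\chi$, put $\dot W=\dot g(\xi)-\frac12(\operatorname{tr}\dot g)\xi$. Then
$$\rho^{-1}\Phi_s\chi=\xi\wedge\Big(s\star(\xi\wedge\dot\varphi)+\tfrac s4(C-2)\langle\xi\wedge\dot\varphi,\psi\rangle\varphi+\dot W\lrcorner\psi\Big).$$
Since $\star(\xi\wedge\dot\varphi)=-\iota_\xi J\chi$ and $J(\xi\wedge\varphi)=\xi\wedge\varphi$, this becomes
$$\rho^{-1}\Phi_s\chi=-sPJ\chi-s(C-2)\Pi\chi+\xi\wedge(\dot W\lrcorner\psi).$$

The stabilizer of $\xi$ in $G_2$ is $SU(3)$. Write $\varphi=\operatorname{Re}\Omega-\xi\wedge\omega$ and $\psi=-\xi\wedge\operatorname{Im}\Omega-\frac12\omega^2$. There is an orthogonal decomposition into irreducible summands
$$\Lambda^3(\xi^\perp)=\mathbb R\operatorname{Re}\Omega\oplus\mathbb R\operatorname{Im}\Omega\oplus(\xi^\perp\wedge\omega)\oplus\Lambda^3_{12}.$$
Wedge with $\xi$. The first summand gives $\mathcal Z_1$. The next two give $\mathcal Z_7=\{\xi\wedge(Y\lrcorner\psi):Y\in\mathbb R^7\}$. The last gives $\mathcal Z_{12}$.

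* On $\mathcal Z_1\subset\Lambda^4_7$, we have $PJ=1$ and $\dot g=0$. The eigenvalue is $s(1-C)$.
* For $\chi=\xi\wedge(Y\lrcorner\psi)$, we have $\dot\varphi=\xi\wedge(Y\lrcorner\varphi)$ and $\dot g=\xi\otimes Y^\flat+Y^\flat\otimes\xi$. Hence $PJ\chi=0$ and $\dot W=Y$. The eigenvalue is $1$.
* The space $\mathcal Z_{12}$ is an irreducible $SU(3)$-module of dimension 12. By Schur's lemma, $\pi_1$, $\pi_7$ and $\dot W$ vanish on it. Hence $PJ=-1$ there, and the eigenvalue is $s$.

The claims for $\Sigma_+$ follow. For $\Sigma_-$, note that $PJ+JP-J=PJP-P^\perp JP^\perp$. Thus $\rho^{-1}\Sigma_-$ acts on the three summands of $\mathcal Z$ by $C-1$, $1$ and $-1$. On $\mathcal Z^\perp$ it equals $3-2P^\perp JP^\perp\ge1$. ∎

We will also use this observation:

> **(∗)** If a quadratic symbol $E(\xi)$ with constant coefficients vanishes on $\xi\wedge\Lambda^3$ for every $\xi$, then $E(\partial)\chi=0$ for every closed 4-form $\chi$ of class $C^2$.

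Indeed, $E(\partial)\circ d=0$, so (∗) follows from mollification and the Poincaré lemma.

Apply (∗) in coordinates to $\Phi_s-\Sigma_s$, with coefficients frozen at each point. Whenever $d\psi=0$, we obtain
$$F_s(U)=\Sigma^{ij}(U)\bar\nabla_i\bar\nabla_jU+b(x,U,\bar\nabla U). \tag{3.4}$$
Here $b$ is smooth, $\Sigma^{ij}=\Sigma^{ji}$, and $\Sigma^{ij}\xi_i\xi_j=\Sigma_s(\xi)\oplus s\rho|\xi|^2$.

## 4. The difference of two solutions

In this section $C\ne1$. Let $U_1,U_2$ be $C^3$ solutions of (3.3) with closed 4-forms, on a compact time interval. The spatial domain is either compact $M$ or a closed coordinate ball. Norms are taken with respect to $\bar g$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_k$ for the $H^k$ norm.

Let $h$ be the positive endomorphism of $\Lambda^4\oplus\mathbb R$ representing the inner product defined by $U_1$. Put
$$w=h^{1/2}(U_2-U_1),\qquad a^{ij}=h^{1/2}\Sigma^{ij}(U_1)h^{-1/2},\qquad A(t)v=\bar\nabla_i(a^{ij}\bar\nabla_jv).$$
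The $a^{ij}$ are symmetric endomorphisms, so $A(t)$ is formally self-adjoint. It depends only on $U_1$. Subtracting the equations for $U_1$ and $U_2$ and using (3.4) gives
$$|\partial_tw-Aw|\le K(|w|+|\bar\nabla w|). \tag{4.1}$$
The constant depends only on $C^3$ bounds for $U_1,U_2$ and on a compact set of positive pairs containing their values.

By Lemma 3.1, $A(t)$ is elliptic. Thus $\|v\|_2\le K(\|Av\|+\|v\|)$ uniformly in $t$; in the ball we take $v$ supported in a fixed compact subset of the interior. By interpolation and integration by parts,
$$\|v\|_1^2\le K(\|Av\|+\|v\|)\|v\|,\qquad |\langle A'v,v\rangle|\le K\|v\|_1^2. \tag{4.2}$$
These estimates need no sign condition on $A$.

**Lemma 4.1.** *Let $\mu\ge1$. Suppose that, on a time interval $I$, a $C^3$ section $v$ as above satisfies $\|v\|>0$ and*
$$\|v'-Av\|\le K_0(\mu\|v\|_1+\mu^2\|v\|).$$
*Put $N=\langle Av,v\rangle/\|v\|^2$.*

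1. *If $\mu=1$ and $I=(t_*,t_1]$, then $\inf_I\|v\|>0$.*
2. *There is $K_1$, depending only on $K_0$ and the constant in (4.2), with the following property. If $I=[0,t_1]$, $t_1\le\mu^{-2}$ and $N(0)\ge K_1\mu^2$, then*
$$\|v(t)\|\ge K_1^{-1}\|v(0)\|\,e^{N(0)t/K_1}\qquad\text{for }t\in I.$$

*Proof.* Put
$$D=\frac{\|Av-Nv\|}{\|v\|},\quad p=\frac{\|v\|_1}{\|v\|},\quad r=\frac{\|v'-Av\|}{\|v\|},\quad \ell=\log\|v\|.$$
By (4.2), $p^2\le K(D+|N|+1)$. Hence $r^2\le K\mu^2(D+|N|+\mu^2)$. Self-adjointness gives
$$N'\|v\|^2=\langle A'v,v\rangle+2\langle Av-Nv,v'\rangle.$$
Since $Av-Nv$ is orthogonal to $v$, we obtain
$$N'\ge2D^2-2Dr-Kp^2\ge D^2-K\mu^2(|N|+\mu^2). \tag{4.3}$$
Also $|\ell'-N|\le r$. So for any $Q>0$ with $|N|+\mu^2\le KQ$,
$$|\ell'-N|\le K\mu Q^{1/2}(1+D/Q)^{1/2}\le\tfrac12Q+K\mu^2(1+D^2/Q^2). \tag{4.4}$$

(1) By (4.3), $(\operatorname{arsinh}N)'\ge-K$. Integrating up to $t_1$ shows that $N$ is bounded above on $I$. Choose $N_1$ with $Q:=N_1-N\ge1$, and let constants depend on $N_1$. Then (4.3) gives $(1/Q)'\ge D^2/Q^2-K$. With (4.4), this yields $\ell'\le K+K(1/Q)'$. Since $0<1/Q\le1$, the difference $\ell(t_1)-\ell(t)$ is bounded above on $I$.

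(2) While $N\ge\mu^2$, (4.3) gives $N'\ge D^2-K\mu^2N$. For $K_1$ large, it follows that $N\ge e^{-K}N(0)>\mu^2$ throughout $I$. It also follows that $D^2/N^2\le(-1/N)'+K$. Taking $Q=N$ in (4.4), we get
$$\ell'\ge\tfrac12N-K\mu^2-K\mu^2(-1/N)'.$$
Integrating gives
$$\ell(t)-\ell(0)\ge\tfrac12e^{-K}N(0)t-K\mu^2t-K\mu^2/N(0).$$
The last two terms are uniformly bounded. ∎

## 5. Generic nonexistence: proof of (b)

Let $C>1$. Choose countably many oriented charts, each defined near a closed ball $\bar B_4\subset\mathbb R^7$, so that every nonempty open subset of $M$ contains one of these closed balls. Let $\mathcal K_n$ be an exhaustion by compact sets of the open set of positive pairs in $\Lambda^4\mathbb R^7\oplus\mathbb R$.

Fix a chart, an integer $n\ge1$ and a sign $s$. Let $\mathcal E\subset\mathcal D$ be the set of $\psi_0$ for which $(2.4)_s$ has a solution on $\bar B_4\times[0,1/n]$ that

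* has initial value $(\psi_0,\rho_0)$,
* takes values in $\mathcal K_n$, and
* has space-time $C^{7,1}$ norm at most $n$.

By Arzelà–Ascoli, $\mathcal E$ is closed. Every datum with a local $C^8$ solution, in either time direction, lies in one of these countably many sets. By Baire's theorem, it suffices to show that $\mathcal E$ has empty interior. Suppose that $\psi_0$ is an interior point.

**Step 1: a uniform local gauge.** Take $\bar g$ Euclidean, and let $U$ be any solution as in the definition of $\mathcal E$. Then (3.1) is a *linear scalar* parabolic equation for each component of $y$:
$$\partial_ty^k=\rho\Delta_gy^k+s\kappa\langle\nabla\rho,\nabla y^k\rangle,\qquad y^k(x,0)=x^k.$$
It is forward parabolic for both signs $s$. Using a fixed cutoff, extend the operator from $B_3$ to $\mathbb R^7$ so that it is the Euclidean Laplacian outside $B_4$. Its coefficients are uniformly bounded in $C^{6,1}$.

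Linear Schauder theory [LSU, Ch. IV] gives a solution with $y-x$ uniformly bounded in $C^{8+\alpha,4+\alpha/2}$, hence in space-time $C^4$. In particular $\|y_t-\mathrm{id}\|_{C^1}\le Kt$. So there is $t_0>0$, independent of $U$, such that for $t\le t_0$ we have $|dy_t-I|\le\frac12$ and $y_t$ is a diffeomorphism with $y_t(B_3)\supset\bar B_2$.

Thus every datum in $\mathcal E$ has a solution of (3.3) on $\bar B_2\times[0,t_0]$ with closed 4-form. These solutions are uniformly bounded in $C^3$ and take values in a fixed compact set of positive pairs.

**Step 2: an oscillating perturbation.** Consider the decomposition of Lemma 3.1 for $\psi_0$ and $\xi=dx^1$. The symbol is negative on $\mathcal Z_1$ if $s=1$, and on $\mathcal Z_{12}$ if $s=-1$. Choose a smooth 3-form $\eta$, compactly supported in $B_{1/2}$, such that $dx^1\wedge\eta$ is a section of this negative subbundle and is not identically zero. For large $\mu$, put $\lambda=\mu^2$ and
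$$\chi_\mu=e^{-\mu/4}\lambda^{-1}d\big(\sin(\lambda x^1)\,\eta\big).$$
These forms are exact on $M$ and tend to zero in $C^\infty$. Hence $\psi_0+\chi_\mu\in\mathcal E$ for large $\mu$.

Let $U_1$ and $U_2$ be solutions from Step 1 for $\psi_0$ and $\psi_0+\chi_\mu$, with $U_1$ independent of $\mu$. Define $w$ and $A$ as in Section 4. Then (4.1), (4.2) and $\|w\|_{C^3}\le K$ hold with constants independent of $\mu$.

**Step 3: localization.** Choose a smooth function $\theta\le0$ with $\theta=0$ on $B_{1/2}$ and $\theta=-1$ outside $B_1$. Choose $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$. Put $v=\zeta e^{\mu\theta}w$. Then
$$\|v(t)\|\le K. \tag{5.1}$$
On $B_1$, (4.1) gives $|v'-Av|\le K(\mu|\bar\nabla v|+\mu^2|v|)$. Outside $B_1$ we have $v=e^{-\mu}\zeta w$, so $|v'-Av|\le Ke^{-\mu}$. Therefore
$$\|v'-Av\|\le K(\mu\|v\|_1+\mu^2\|v\|)+Ke^{-\mu}. \tag{5.2}$$

At $t=0$,
$$v=e^{-\mu/4}\big(\cos(\lambda x^1)e_0+\lambda^{-1}\sin(\lambda x^1)e_1\big),$$
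where $e_0=h^{1/2}(dx^1\wedge\eta,0)$ and $e_1=h^{1/2}(d\eta,0)$. Our choice of $\eta$ gives $\langle a^{11}e_0,e_0\rangle\le-c|e_0|^2$. Integrating by parts,
$$\langle Av,v\rangle\big|_{t=0}=e^{-\mu/2}\Big(-\lambda^2\int\sin^2(\lambda x^1)\langle a^{11}e_0,e_0\rangle\,dx+O(\lambda)\Big).$$
Hence, for large $\mu$,
$$ce^{-\mu/4}\le\|v(0)\|\le Ke^{-\mu/4},\qquad N(0)\ge c\lambda^2=c\mu^4.$$

**Step 4: the contradiction.** Take $\mu$ large, so that in particular $\mu^{-2}\le t_0$. Let $[0,t_1]$ be the largest subinterval of $[0,\mu^{-2}]$ starting at $0$ on which $\|v\|\ge e^{-\mu}$. On it, the last term of (5.2) is at most $K\|v\|$. So Lemma 4.1(2) applies with constants independent of $\mu$, and
$$\|v(t)\|\ge c\,e^{-\mu/4}e^{c\mu^4t}\qquad(0\le t\le t_1).$$
For large $\mu$ the right side exceeds $e^{-\mu}$, so $t_1=\mu^{-2}$. Thus $\|v(t_1)\|\ge c\,e^{c\mu^2-\mu/4}$. As $\mu\to\infty$, this contradicts (5.1). ∎

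## 6. Uniqueness: proof of (d)

From now on $M$ is compact and $s=1$.

It suffices to show that two solutions which agree at some time agree for a short time afterwards. For each solution, (3.1) is a harmonic map heat flow with a drift term, so it has a short-time solution by diffeomorphisms. This gives solutions $U_1,U_2$ of (3.3) with the same initial value. If $U_1=U_2$, the two families of diffeomorphisms solve the same ODE (3.2), and so the original solutions agree.

**The case $C\ne1$.** Suppose $w(t_1)\ne0$. Since $w(0)=0$, there is $t_*<t_1$ with $w(t_*)=0$ and $\|w\|>0$ on $(t_*,t_1]$. By (4.1), this contradicts Lemma 4.1(1).

**The case $C=1$.** For short time, the segment from $U_1$ to $U_2$ consists of positive pairs. By (3.4), the difference $(\chi,r)=U_2-U_1$ then solves a linear equation with smooth coefficients. Its principal symbol is $\rho|\xi|^2\big((I-\Pi)\oplus1\big)$, evaluated at $U_1$.

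Using the $G_2$-structure of $U_1$, write $\pi_7\chi=\alpha\wedge\varphi$ and $z=(\chi-\pi_7\chi,r)$. The equation becomes
$$\partial_tz=\rho\Delta z+L_1(z,\alpha),\qquad \partial_t\alpha=-\rho\,d^*d\alpha+L_2(z,\alpha),$$
where $L_1,L_2$ are linear differential operators of order at most one with smooth coefficients.

Let $\mathsf E=\|z\|^2+\|\alpha\|^2$, using the metric of $U_1$. In $\mathsf E'$, integrate by parts in the second-order terms and in the terms of the form $z*\nabla\alpha$. This gives
$$\mathsf E'\le-c(\|\nabla z\|^2+\|d\alpha\|^2)+K\mathsf E^{1/2}(\|\nabla z\|+\|d\alpha\|)+K\mathsf E+\int_M B^{ijk}\alpha_j\nabla_k\alpha_i$$
for some smooth tensor $B$. To control the last term, use the identity
$$\begin{aligned}2\alpha_j\nabla_k\alpha_i={}&\nabla_k(\alpha_i\alpha_j)+\nabla_i(\alpha_k\alpha_j)-\nabla_j(\alpha_i\alpha_k)\\&+\alpha_j(d\alpha)_{ki}-\alpha_i(d\alpha)_{kj}-\alpha_k(d\alpha)_{ij}.\end{aligned}$$
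After integration by parts, it bounds that term by $K\|\alpha\|^2+K\|\alpha\|\|d\alpha\|$. Thus $\mathsf E'\le K\mathsf E$, and so $\mathsf E\equiv0$. ∎

**Remark.** On compact $M$, dropping the requirement $d\psi(t)=0$ does not restore existence for the Laplacian coflow. If $\partial_t\psi=\pm(dd^*+d^*d)\psi$, then $v=d\psi$ solves a linear equation with principal part $\mp\bar\nabla_i(g^{ij}\bar\nabla_jv)$. By Lemma 4.1(1), whose proof uses only self-adjointness and (4.2), a smooth solution that is initially closed stays closed.

## 7. Existence for $C\le1$: proof of (a)

### 7.1. The case $C<1$

We need this known case for arbitrary constants in (2.4), so we give a short proof. We extend the equation to non-closed forms; compare [BV].

Take $\bar g=g_0$ and add $-L\,d^*_{\bar g}d\psi$ to the right side of the first equation in (3.3), where $L>0$. At $U_0=(\psi_0,\rho_0)$ and $|\xi|=1$, the $\psi$-block of the new symbol is $\Phi_++LP^\perp$. By Lemma 3.1,
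$$\langle(\Phi_++LP^\perp)\chi,\chi\rangle\ge c|P\chi|^2-K|P\chi||P^\perp\chi|+L|P^\perp\chi|^2 .$$
For large $L$, the system is therefore strongly parabolic near $U_0$. Such a quasilinear system on a compact manifold has a smooth short-time solution [T, Ch. 15].

The form $d\psi$ solves the heat equation $\partial_td\psi=-L(dd^*_{\bar g}+d^*_{\bar g}d)d\psi$ with zero initial value. So $d\psi=0$ and the added term vanishes. We obtain a solution of (3.3), and hence of (2.4).

### 7.2. The case $C=1$

We may assume $\kappa=0$. Indeed, pulling back by the flow of $\kappa\nabla\rho$ turns a solution with parameters $(0,b_1-\kappa)$ into one with parameters $(\kappa,b_1)$.

Keep $U_0$, $c_0$ and the $b_i$ fixed. Consider the maximal solution of (2.4) with $C=1-\delta$, where $0<\delta\le1$. We prove estimates independent of $\delta$.

**Notation.** The *basic tensors of weight $j\ge1$* are $\nabla^{j-1}T$, $\nabla^j\rho$ and, for $j\ge2$, $\nabla^{j-2}\mathrm{Rm}$. We write $[m,j]$ for a finite sum of contractions of products of basic tensors, in which each product has total weight at most $m$ and each factor has weight at most $j$. Empty products are allowed. So are extra factors of $g^{\pm1},\varphi,\psi,\rho$, and numerical coefficients bounded independently of $\delta$.

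Since $\nabla\varphi=T*\psi$ and $\nabla\psi=T*\varphi$, we have $\nabla[m,j]=[m+1,j+1]$. Moving one derivative off a factor of weight $k+1$ gives
$$[k+2,k+1]=\operatorname{div}[k+1,k]+[k+2,k]\qquad(k\ge2). \tag{7.1}$$
Put $V_k=(\nabla^{k-2}\mathrm{Rm},\nabla^k\rho)$ for $k\ge2$, and $u_k=\nabla^{k-1}u$ for $k\ge1$.

**Evolution equations.** Write $\partial_t\psi=\rho\,d\beta+d\rho\wedge\beta$ as $S\diamond\psi-X^\flat\wedge\varphi$. By (2.3),
$$S=-\rho\,\mathrm{Ric}+[2,1],\qquad X=\delta\rho\nabla u+c_1T(\nabla\rho)+(c_2u+c_3)\nabla\rho,$$
with bounded constants $c_i$. The terms of $X$ containing $\nabla\rho$ come from $\pi_7(d\rho\wedge\beta)$. They have this form because $\beta-c_0\varphi$ is an equivariant linear function of the symmetric tensor $T$, and $\mathbb R^7$ occurs exactly once in the $G_2$-module $\mathbb R^7\otimes S^2_0\mathbb R^7$.

By (2.1), $\partial_tu=\operatorname{div}X-\langle S,T\rangle$. Since $\operatorname{div}T=du$, the only derivatives of $T$ that appear are derivatives of $u$:
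$$\partial_tu=\delta\rho\Delta u+c_4\langle\nabla\rho,\nabla u\rangle+[1,1]*V_2+[3,1].$$
We differentiate this repeatedly, using the commutation rules
$$[\partial_t,\nabla]Z=\nabla S*Z,\qquad [\nabla,\Delta]Z=\mathrm{Rm}*\nabla Z+\nabla\mathrm{Rm}*Z.$$
The terms with undifferentiated $Z$ are absent when $Z$ is a function. By induction,
$$\partial_tu_k=\delta(\rho\Delta u_k+\nabla\rho*u_{k+1})+c_4\nabla_{\nabla\rho}u_k+[1,1]*V_{k+1}+[k+2,k]. \tag{7.2}$$

The variation of $\mathrm{Rm}$ is a linear expression in $\nabla^2S$, plus $S*\mathrm{Rm}$. For $S=-\mathrm{Ric}$ it equals $\Delta\mathrm{Rm}+\mathrm{Rm}*\mathrm{Rm}$ [Ha]. Here $\nabla^2S=-\rho\nabla^2\mathrm{Ric}+[4,3]$, so $\partial_t\mathrm{Rm}=\rho\Delta\mathrm{Rm}+[4,3]$. Differentiating $\partial_t\rho=\rho\Delta\rho+[2,1]$ twice gives an equation of the same form for $\nabla^2\rho$. By induction,
$$\partial_tV_k=\rho\Delta V_k+[k+2,k+1]. \tag{7.3}$$
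Finally, by (2.1) and the above, every basic tensor $Z$ of weight $j$ satisfies
$$\partial_tZ=[j+2,j+2]. \tag{7.4}$$

**Products.** Use $L^2$ norms of the evolving metric. Let $\mathcal N_k^2$ be $1$ plus the sum of the squared norms of the basic tensors of weight at most $k$. We work on a time interval on which
$$\tfrac12g_0\le g\le2g_0,\qquad\tfrac12\rho_0\le\rho\le2\rho_0. \tag{7.5}$$
There, the first-order Sobolev inequalities for functions hold uniformly. Applying them four times, with Kato's inequality, gives $\sup|Z|\le K\sum_{i\le4}\|\nabla^iZ\|$ for every tensor $Z$.

Fix $k\ge11$. Let $\mathcal P$ denote any quantity $K\mathcal N_{k-1}^p$, with $K$ and $p$ independent of $\delta$ and $t$. In a term of $[k+2,k]$, each factor other than the heaviest has weight at most $\lfloor k/2\rfloor+1\le k-5$. It is therefore pointwise bounded by $K\mathcal N_{k-1}$. Hence
$$\|[k+2,k]\|\le\mathcal P\mathcal N_k,\qquad\sup|[2,2]|\le\mathcal P. \tag{7.6}$$

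**The energy.** Put
$$E_k=\mathcal N_{k-1}^2+\|V_k\|^2+\|u_k\|^2.$$
Integrating by parts in (7.2)–(7.4), and using (7.1) and (7.6), we get
$$\begin{aligned}
\tfrac d{dt}\|V_k\|^2&\le-c\|V_{k+1}\|^2+\mathcal P\mathcal N_k\|V_{k+1}\|+\mathcal P\mathcal N_k^2,\\
\tfrac d{dt}\|u_k\|^2&\le\delta\big(-c\|u_{k+1}\|^2+\mathcal P\mathcal N_k\|u_{k+1}\|\big)+\mathcal P\mathcal N_k\|V_{k+1}\|+\mathcal P\mathcal N_k^2,\\
\tfrac d{dt}\mathcal N_{k-1}^2&\le\mathcal P\mathcal N_k^2 .
\end{aligned}$$
The transport term in (7.2) loses no derivative, because
$$2\int\langle\nabla_{\nabla\rho}u_k,u_k\rangle=-\int(\Delta\rho)|u_k|^2.$$
Adding the three inequalities and applying Young's inequality gives $E_k'\le\mathcal P\mathcal N_k^2$, uniformly in $\delta$.

It remains to control $\nabla^{k-1}T$ by $E_k$. By (2.2),
$$\Delta T=\nabla^2u+\varphi*\nabla\mathrm{Rm}+[3,2].$$
Differentiating gives
$$\Delta\nabla^{k-2}T=\nabla u_k+\varphi*\nabla V_k+[k+1,k].$$
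Pair this with $\nabla^{k-2}T$ and integrate by parts:
$$\|\nabla^{k-1}T\|^2\le K\mathcal N_k(\|u_k\|+\|V_k\|)+\mathcal P\mathcal N_k.$$
Since $E_k\ge1$, we have $\mathcal N_k^2\le E_k+\mathcal P\mathcal N_kE_k^{1/2}$. Consequently
$$\mathcal N_k^2\le K\mathcal N_{k-1}^pE_k,\qquad E_k'\le K\mathcal N_{k-1}^pE_k\qquad(k\ge11). \tag{7.7}$$

**Conclusion.** For $k=11$, (7.7) gives $E_{11}'\le KE_{11}^{1+p/2}$, and $E_{11}(0)$ does not depend on $\delta$. So $E_{11}$ and $\mathcal N_{11}$ are uniformly bounded for a uniform time, as long as (7.5) holds. This bounds $|\partial_tg|$ and $|\partial_t\rho|$. By continuity there is $t_0>0$, independent of $\delta$, such that (7.5) and these bounds hold up to time $t_0$ while the solution exists.

For $k\ge12$, induction and Gronwall's inequality in (7.7) now bound every $\mathcal N_k$ on the same interval. Thus all covariant derivatives of $\partial_t\psi$, $\partial_tg$ and $\partial_t\rho$ are uniformly bounded. Integrating in time, as in [Ha, §14], bounds all derivatives of $U$ in fixed coordinates. By (7.5), the values of $U$ stay in a compact set of positive pairs.

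If the maximal existence time were at most $t_0$, the solution would extend smoothly to that time, and §7.1 would continue it. So all these solutions exist on $[0,t_0]$, with uniform bounds on all space-time derivatives. As $\delta\to0$, a subsequence converges smoothly to a solution with $C=1$ and initial value $U_0$. ∎

## 8. Density of solvable data: proof of (c)

Let $C>1$ and $\psi_0\in\mathcal D$. Put $U_0=(\psi_0,\rho_0)$ and $\bar g=g_0$, and fix $k\ge4$. We solve (3.3) on a short interval $[0,\varepsilon]$, with $\varepsilon\le1$, under the two-point conditions
$$\psi(0)+\psi(\varepsilon)=2\psi_0,\qquad\rho(0)=\rho_0 .$$

**The linear problem.** Let $\mathcal H^k$ be the space of $H^k$ pairs $v=(\chi,r)$ with $\chi$ exact. Using the $G_2$-structure $\psi_0$, define
$$A_0(\chi,r)=\Big(-d\big(\rho_0(1-\tfrac74C\pi_1)d^*\chi\big),\ -d^*(\rho_0\,dr)\Big),$$
where $\pi_1$ now acts on 3-forms.

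The first component has symbol $\rho_0|\xi|^2(P-C\Pi)$. Subtracting $d^*d$ from it does not change it on exact forms. The result is a self-adjoint elliptic operator on $\Lambda^4$ that preserves both exact and coclosed forms. Hence each summand of $\mathcal H^0$ has an orthonormal basis of smooth eigenvectors of $A_0$, and $\|(1+|A_0|)^{k/2}v\|$ is an equivalent norm on $\mathcal H^k$. The eigenvalues on the second summand are nonpositive.

Let $\mathbb Y=L^2(0,\varepsilon;\mathcal H^k)$. Let $\mathbb X$ be the space of $v=(\chi,r)\in C([0,\varepsilon];\mathcal H^{k+1})$ with $\chi(\varepsilon)=-\chi(0)$, $r(0)=0$, and
$$\|v\|_{\mathbb X}=\|v\|_{L^2\mathcal H^{k+2}}+\|v'\|_{L^2\mathcal H^k}+\sup_t\|v\|_{k+1}<\infty .$$
We claim that $\partial_t-A_0:\mathbb X\to\mathbb Y$ is invertible, with inverse bounded independently of $\varepsilon$.

Each eigencoefficient solves a real scalar equation $a'-\nu a=m$. The boundary condition is either $a(\varepsilon)=-a(0)$, or $a(0)=0$ with $\nu\le0$. Both problems are uniquely solvable. In both cases,
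$$\int_0^\varepsilon m^2=\int_0^\varepsilon(a'^2+\nu^2a^2)-\nu\big[a^2\big]_0^\varepsilon\ge\int_0^\varepsilon(a'^2+\nu^2a^2).$$
In both cases $a$ also has a zero in $[0,\varepsilon]$. Therefore $\|a\|_{L^2}\le\|a'\|_{L^2}$ and
$$(1+|\nu|)\sup a^2\le2(1+|\nu|)\|a\|_{L^2}\|a'\|_{L^2}\le4\|m\|^2_{L^2}.$$
Multiplying these estimates by $(1+|\nu|)^k$ and summing over the eigenbasis proves the claim.

**The nonlinear problem.** Put $G(v)=F_+(U_0+v)-A_0v$. Its first component is exact. By (3.4) and (∗),
$$G(v)=\big(\Sigma^{ij}(U_0+v)-\Sigma^{ij}(U_0)\big)\bar\nabla_i\bar\nabla_jv+\tilde b(x,v,\bar\nabla v)$$
with $\tilde b$ smooth. Since $k>7/2$, the Sobolev product and composition estimates give, for $v,\tilde v$ small in $H^{k+1}$,
$$\|G(v)-G(\tilde v)\|_k\le K\big(\|v\|_k\|v-\tilde v\|_{k+2}+\|\tilde v\|_{k+2}\|v-\tilde v\|_k+\|v-\tilde v\|_{k+1}\big).$$
On the ball of small radius $R$ in $\mathbb X$, it follows that
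$$\|G(v)-G(\tilde v)\|_{\mathbb Y}\le K(R+\sqrt\varepsilon)\|v-\tilde v\|_{\mathbb X},\qquad\|G(0)\|_{\mathbb Y}\le K\sqrt\varepsilon .$$
For any sufficiently small $R$, and then $\varepsilon$ sufficiently small, $(\partial_t-A_0)^{-1}G$ is a contraction of this ball. Its fixed point $v$ gives a solution $U_0+v$ of (3.3) with closed 4-form. The same estimate shows that $\partial_t-A_0-DG(v):\mathbb X\to\mathbb Y$ is invertible.

**Smoothness.** We use Angenent's parameter trick [An]. Choose vector fields $Y_1,\dots,Y_n$ spanning every tangent space. For $z\in\mathbb R^n$, let $\Theta_z$ be the time-one flow of $\sum z_iY_i$. Pullback preserves exactness and the boundary conditions, so $z\mapsto\Theta_z^*v$ is a continuous map into $\mathbb X$.

By naturality, $\tilde v=\Theta_z^*v$ solves
$$\partial_t\tilde v-F_+^{\Theta_z^*\bar g}(\Theta_z^*U_0+\tilde v)=0,$$
where the superscript indicates the background metric. Near $(0,v)$, the left side is a smooth map of $(z,\tilde v)\in\mathbb R^n\times\mathbb X$ into $\mathbb Y$. Its $\tilde v$-derivative at $(0,v)$ is invertible. By the implicit function theorem, $z\mapsto\Theta_z^*v$ is smooth near $0$ as a map into $\mathbb X$.

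Since $\mathbb X$ embeds in $C^0(M\times[0,\varepsilon])$ and the $Y_i$ span, $v$ has continuous spatial derivatives of all orders. The equation then gives smoothness in $t$.

Undoing the gauge gives a smooth solution of (2.4) with initial value $(\psi_0+\chi(0),\rho_0)$. Here $\psi_0+\chi(0)\in\mathcal D$ and $\|\chi(0)\|_{k+1}\le R$. Since $k$ is arbitrarily large and $R$ is arbitrarily small, such data are dense in $\mathcal D$. This completes the proof of the Theorem. ∎
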